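\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\LK}{\mathbf{LK}}
\newcommand{\LJ}{\mathbf{LJ}}
\newcommand{\impl}{\rightarrow}
\newcommand{\seq}{\Rightarrow}
\newcommand{\step}{\rightsquigarrow}
\newcommand{\iseq}[1]{\overset{#1}{\Longrightarrow}}

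\title{On the Range of Maehara's Interpolation Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maehara's algorithm turns a cut-free proof of $A\impl B$ into a Craig interpolant. Hetzl and Jalali showed that some interpolants are missed by every cut-free proof. We determine exactly which interpolants are obtained, in classical propositional and first-order logic. In propositional logic the answer is a converse of Lyndon's theorem: as soon as $A$ contains a disjunction and $B$ a conjunction (in negation normal form), the outputs of the algorithm are, up to equivalence, precisely the Lyndon interpolants. In first-order logic Lyndon's polarity condition is replaced by two entailments between positive formulas without disjunction. We also prove that in intuitionistic logic and in several modal logics, including $\mathsf{GL}$, the algorithm is complete if cuts on atoms and on one further fixed formula are allowed.
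\end{abstract}

\textbf{keywords:} Craig interpolation, Lyndon interpolation, proof theory, sequent calculus

\section{Introduction}

By Craig's theorem~\cite{Craig}, every valid implication $A\impl B$ factors through a formula in the common language of $A$ and $B$. Lyndon~\cite{Lyndon} showed that this formula can be chosen to respect the polarities of the predicate symbols. Interpolants yield explicit definitions, lower bounds in proof complexity~\cite{Krajicek,Pudlak}, and invariants in model checking~\cite{McMillan}. They are usually extracted from proofs, and the prototype of the extraction procedures is Maehara's algorithm for the cut-free sequent calculus~\cite{Maehara,Takeuti}.

An implication tends to have many interpolants, and they are not equally useful. For this reason methods of steering the extraction have been developed in verification, see, e.g.,~\cite{JM,DSilva}. Hetzl and Jalali~\cite{HJ} raised the underlying theoretical question: which interpolants does an algorithm produce as its input proof varies? They call an algorithm \emph{complete} if it produces all of them up to equivalence. For propositional logic they proved that Maehara's algorithm is incomplete on cut-free proofs, that it is complete up to subsumption for certain clause sets, and that it becomes complete with atomic cuts. The recent survey~\cite{GJK} lists incompleteness among the drawbacks of the method. To our knowledge the set of interpolants which cut-free proofs do produce, the \emph{range} of the algorithm, has not been determined even for propositional logic. Work on proof-relevant interpolation~\cite{Cubric,Saurin} goes in the other direction: it starts from a proof and factors it through some interpolant.

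In this paper we determine the range. In Section~\ref{sec.adm} we find a condition, \emph{admissibility}, which all outputs of the algorithm satisfy. It refines Lyndon's condition, and it compares an interpolant with $A$ and with $B$ separately, without reference to any proof of $A\impl B$. After a preparatory lemma in Section~\ref{sec.unf}, we show in Section~\ref{sec.range} that there is no other restriction: \emph{every admissible interpolant is equivalent to the interpolant of a cut-free proof} (Theorem~\ref{thm.main}). This holds in first-order logic, with no bound on the quantifier complexity.

Section~\ref{sec.cons} draws consequences. In propositional logic the range consists of all Lyndon interpolants, unless $A$ has no disjunction or $B$ has no conjunction. The counterexample $p\land q\impl p\lor q$ of~\cite{HJ} is degenerate in both of these ways. In Section~\ref{sec.nonclass} we adapt the method to intuitionistic and modal logics, and in Section~\ref{sec.res} we treat resolution with weakening. These two sections answer questions left open in~\cite{HJ}.

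The idea of the main proof is as follows. By contraction, a proof may keep $A$ and $B$ in all its sequents, so any branch can be closed at any time by a copy of a fixed proof. This lets us move freely through the subformulas of $A$ and $B$ and spell out a desired formula $C$. The price is that every closed branch leaves an unwanted conjunct or disjunct in the result. We therefore work in two rounds. The first produces proofs with interpolants $D^-\models C\models D^+$. The second closes its branches with these two proofs, and then the unwanted parts are absorbed.

\section{Preliminaries}\label{sec.prelim}

\subsection{Formulas}

We work in a countable first-order language without equality. Propositional logic is the case of nullary predicate symbols and no quantifiers. Classical formulas are in \emph{negation normal form}: they are built from literals, $\top$ and $\bot$ by $\land,\lor,\forall,\exists$, and $\neg F$ denotes the De Morgan dual of $F$. Phrases such as ``$F$ contains $\lor$'' refer to this form. We identify formulas that differ only in the names of bound variables. $\FV(\cdot)$ is the set of free variables, $\Gamma\models F$ means that every structure and assignment satisfying $\Gamma$ satisfy $F$, and $\equiv$ is logical equivalence.

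Throughout, $A$ and $B$ are sentences with $A\models B$. An \emph{interpolant} of $A\impl B$ is a sentence $C$ with $A\models C\models B$ whose predicate symbols occur in both $A$ and $B$. It is a \emph{Lyndon interpolant} if every predicate symbol that occurs positively (negatively) in $C$ does so in both $A$ and $B$. Function symbols are allowed and count as common to $A$ and $B$. Without function symbols this is the usual notion of interpolant, and in general it is the weak interpolant of~\cite[Section~8]{HJ}.

\subsection{Sequent calculus}

We use cut-free $\LK$ in a one-sided notation. A \emph{split sequent} $\Gamma\mid\Delta$ is a pair of finite sets of formulas, read as ``$\Gamma\cup\Delta$ is unsatisfiable''. We write $\Gamma,F$ for $\Gamma\cup\{F\}$. Here $F$ may belong to $\Gamma$, so contraction is built in. The axioms are, for a literal $\ell$,
\[
\ell\mid\neg\ell\qquad\quad \ell,\neg\ell\mid\emptyset\qquad\quad \bot\mid\emptyset\qquad\quad \emptyset\mid\ell,\neg\ell\qquad\quad \emptyset\mid\bot .
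\]
The rules acting on the left side are
\[
\frac{\Gamma\mid\Delta}{\Gamma,F\mid\Delta}\,(w)\qquad
\frac{\Gamma,F_i\mid\Delta}{\Gamma,F_1\land F_2\mid\Delta}\,(\land)\qquad
\frac{\Gamma,F_1\mid\Delta\qquad\Gamma,F_2\mid\Delta}{\Gamma,F_1\lor F_2\mid\Delta}\,(\lor)
\]
\[
\frac{\Gamma,F[t/x]\mid\Delta}{\Gamma,\forall xF\mid\Delta}\,(\forall)\qquad
\frac{\Gamma,F[y/x]\mid\Delta}{\Gamma,\exists xF\mid\Delta}\,(\exists)
\]
where the eigenvariable $y$ is not free in the conclusion. The same rules act on the right side. A split sequent is provable iff it is unsatisfiable, and eigenvariables can be renamed without changing the height of a proof~\cite{TS}. A \emph{proof of $A\impl B$} is a proof of $A\mid\neg B$.

The split sequent $\Gamma_1;\Gamma_2\seq\Delta_1;\Delta_2$ of~\cite{HJ} is written here as $\Gamma_1,\neg\Delta_1\mid\Gamma_2,\neg\Delta_2$. Proofs translate in both directions, inference by inference. Only negation and contraction inferences become invisible, and these do not affect the interpolant.

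\medskip\noindent\textbf{Maehara's algorithm.} The formula $\calM(\pi)$, the \emph{interpolant of $\pi$}, is defined by recursion on the proof $\pi$.
\begin{itemize}
\item The five axioms receive $\ell,\bot,\bot,\top,\top$, respectively.
\item The rules $(w)$ and $(\land)$ do not change the interpolant.
\item The rule $(\lor)$ turns $I_1,I_2$ into $I_1\lor I_2$ on the left and into $I_1\land I_2$ on the right.
\item A quantifier rule turns $I$ into $\exists\bar z\,I$ on the left and into $\forall\bar z\,I$ on the right, where $\bar z$ lists the variables that are free in $I$ but not in the conclusion.
\end{itemize}
Thus a variable is bound at the inference where it leaves the sequent. A second standard placement of the quantifiers is that of~\cite{Takeuti,TS}, which we denote by $\calM'$. It differs only in the last clause: a quantifier rule turns $I$ into $\forall\bar z\,I$ on the left and into $\exists\bar z\,I$ on the right, where $\bar z$ lists the variables that are free in $I$ but not \emph{on that side} of the conclusion. In propositional logic $\calM$ and $\calM'$ are both the algorithm of~\cite{HJ}. The following facts are standard, and immediate by induction on $\pi$.

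\begin{observation}\label{obs.sound}
Let $\pi$ be a proof of $\Gamma\mid\Delta$ and let $I$ be $\calM(\pi)$ or $\calM'(\pi)$. Then $\Gamma\models I$, $\Delta\models\neg I$, and $\FV(I)\subseteq\FV(\Gamma,\Delta)$. For $\calM'$ even $\FV(I)\subseteq\FV(\Gamma)\cap\FV(\Delta)$. Exchanging the two sides throughout $\pi$ turns $I$ into $\neg I$. If $\pi$ proves $A\impl B$, then $I$ is a Lyndon interpolant.
\end{observation}

\section{Admissible interpolants}\label{sec.adm}

We first record which literals a formula makes available, and under which quantifiers, while forgetting how they are connected.

\begin{definition}
The \emph{shadow} $F^\circ$ of a formula $F$ is obtained by replacing $\lor$ by $\land$, $\bot$ by $\top$, $\exists$ by $\exists^\infty$, and every negative literal $\neg P(\bar t)$ by $P^-(\bar t)$, where $P^-$ is a new predicate symbol. Shadows are evaluated in structures with a distinguished infinite subset $U$, and $\exists^\infty x$ means ``for infinitely many $x\in U$''. We say that $\Gamma$ \emph{supports} $F$, in symbols $\Gamma\rhd F$, if $\Gamma^\circ\models F^\circ$.
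\end{definition}

\begin{definition}
An interpolant $C$ of $A\impl B$ is \emph{admissible} if
\begin{enumerate}
\item $A\rhd C$ and $\neg B\rhd\neg C$, and
\item $C$ contains $\lor$ only if $A$ does, and $C$ contains $\land$ only if $B$ does.
\end{enumerate}
\end{definition}

\begin{example}\label{ex.support}
In propositional logic a shadow is a conjunction of atoms. So $A\rhd C$ says that every literal of $C$ occurs in $A$, and the first condition is Lyndon's.

In first-order logic it is stronger. Let $A=\forall x\forall y\,P(x,y)$ and $B=\exists x\,P(x,x)$. The Lyndon interpolant $A$ is not admissible, because $\forall x\,P^-(x,x)$ does not entail $\exists^\infty x\exists^\infty y\,P^-(x,y)$. With the ordinary existential quantifier this would go unnoticed. The interpolants $\forall x\,P(x,x)$ and $\exists x\,P(x,x)$ are admissible.
\end{example}

\begin{observation}\label{obs.supp}
\begin{enumerate}
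\item $\Gamma\rhd F$ if $F\in\Gamma\cup\{\top,\bot\}$. If $\Gamma\rhd F$ and $\Gamma\subseteq\Gamma'$, then $\Gamma'\rhd F$.
\item Each of $\Gamma\rhd F\land G$ and $\Gamma\rhd F\lor G$ holds iff $\Gamma\rhd F$ and $\Gamma\rhd G$.
\item If $\Gamma\rhd\forall xF$, then $\Gamma\rhd F[t/x]$ for every term $t$, and $\Gamma\rhd\exists xF$.
\item If $\Gamma\rhd F$ and $x\notin\FV(\Gamma)$, then $\Gamma\rhd\forall xF$.
\end{enumerate}
\end{observation}

These facts follow directly from the definition and will be used without mention.

\begin{definition}
A \emph{step} $\Gamma\step\Gamma'$ either leaves the finite set $\Gamma$ unchanged or adds to it
\begin{itemize}
\item one of $F_1,F_2$, where $F_1\land F_2\in\Gamma$ or $F_1\lor F_2\in\Gamma$ (a \emph{$\land$-step} or \emph{$\lor$-step}), or
\item $F[t/x]$, where $\forall xF\in\Gamma$, or
\item $F[y/x]$, where $\exists xF\in\Gamma$ and $y\notin\FV(\Gamma)$. We call $y$ the \emph{eigenvariable} of the step.
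\end{itemize}
An \emph{unfolding} of $\Gamma$ is a finite sequence of steps starting at $\Gamma$. We denote it by its last set.
\end{definition}

\begin{lemma}\label{lem.back}
Let $\Gamma\step\Gamma'$ and $\Gamma'\rhd H$. If the step has an eigenvariable $y$, then $\Gamma\rhd\exists yH$. If it has no eigenvariable, or its eigenvariable is not free in $H$, then $\Gamma\rhd H$.
\end{lemma}
\begin{proof}
Let $G$ be the added formula, if any. If there is no eigenvariable, then $\Gamma^\circ\models G^\circ$. Otherwise $\Gamma^\circ\models\exists^\infty y\,G^\circ$. Since $\Gamma^\circ,G^\circ\models H^\circ$ and $y\notin\FV(\Gamma)$, we get $\Gamma^\circ\models\exists^\infty y\,H^\circ$. If $y\notin\FV(H)$, the quantifier can be dropped.
\end{proof}

\begin{proposition}\label{prop.nec}
For every cut-free proof $\pi$ of $A\impl B$ the interpolant $\calM(\pi)$ is admissible.
\end{proposition}
\begin{proof}
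A disjunction in $\calM(\pi)$ comes from a $(\lor)$-inference on the left, and a conjunction from one on the right. So the second condition follows from the subformula property.

For the first, we show by induction that the interpolant $I$ of a proof of $\Gamma\mid\Delta$ satisfies $\Gamma\rhd I$ and $\Delta\rhd\neg I$. This is clear for axioms and weakenings. By symmetry let the last inference be a logical inference on the left. The left side of each premise is contained in a set obtained from $\Gamma$ by one step. Hence, for $(\land)$, $(\lor)$ and $(\forall)$, Lemma~\ref{lem.back} shows that $\Gamma$ supports the interpolants of the premises, while $\Delta$ supports their negations. This settles $(\land)$ and $(\lor)$.

For a quantifier rule we have $I=\exists\bar z\,J$ with $\bar z$ not free in $\Gamma,\Delta$. From $\Delta\rhd\neg J$ we get $\Delta\rhd\forall\bar z\,\neg J$. For $(\forall)$, from $\Gamma\rhd J$ we get $\Gamma\rhd\forall\bar z\,J$ and so $\Gamma\rhd I$. For $(\exists)$, the list $\bar z$ consists of the eigenvariable if this is free in $J$ and is empty otherwise, so $\Gamma\rhd I$ by Lemma~\ref{lem.back}.
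\end{proof}

\section{Unfoldings}\label{sec.unf}

We now show that support is always witnessed by unfoldings. The proof uses a canonical term model, as in the analysis of entailment between positive Horn sentences by Chen, Madelaine and Martin~\cite{CMM}.

\begin{lemma}\label{lem.wit}
Let $\Gamma$ be finite, let $\Gamma\rhd F$, and let $X=\FV(\Gamma,F)$.
\begin{enumerate}
\item[(a)] If $F$ is a literal, then $\Gamma$ has an unfolding $\Gamma'$ with $F\in\Gamma'$.
\item[(b)] If $F=\exists xG$, then there are an unfolding $\Gamma'$ of $\Gamma$ and a variable $y\notin X$ with $\Gamma'\rhd G[y/x]$ and $\FV(G[y/x])\subseteq\FV(\Gamma')$.
\item[(c)] $\Gamma$ has an unfolding $\Gamma'$ with $\FV(F)\subseteq\FV(\Gamma')$.
\end{enumerate}
In each case no eigenvariable of the unfolding belongs to $X$.
\end{lemma}
\begin{proof}
Choose an infinite sequence $\Gamma=\Gamma_0\step\Gamma_1\step\cdots$ whose eigenvariables are pairwise distinct, lie outside $X$, and omit infinitely many variables. By scheduling the steps fairly we ensure that $S=\bigcup_n\Gamma_n$ contains both immediate subformulas of each of its conjunctions and disjunctions, all instances of each of its universal formulas, and, for each $\exists xG\in S$, the formula $G[y/x]$ for infinitely many variables $y$.

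Let $\calT$ be the term structure with the identity assignment, where $U$ is the set of variables, $P(\bar t)$ holds iff $P(\bar t)\in S$, and $P^-(\bar t)$ holds iff $\neg P(\bar t)\in S$. By induction on formulas $\calT\models S^\circ$. In particular $\calT\models F^\circ$, which gives (a). Another induction shows that if $\calT\models H^\circ$, then every free variable of $H$ is free in some member of $S$. This gives (c).

For (b) we prove the following by induction on the number of logical symbols of $H$, for all $n$ simultaneously:
\begin{quote}
If $\calT\models H^\circ$ and no free variable of $H$ is the eigenvariable of a step $\Gamma_m\step\Gamma_{m+1}$ with $m\geq n$, then $\Gamma_n\rhd H$.
\end{quote}
By Lemma~\ref{lem.back} it suffices to find some $m\geq n$ with $\Gamma_m\rhd H$. If $H$ is a literal, it belongs to $\Gamma_m$ for all large $m$. Constants, conjunctions and disjunctions are immediate.

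If $H=\forall xG$, choose $y\notin\FV(\Gamma_n,H)$ which is never an eigenvariable. Then $\Gamma_n\rhd G[y/x]$ by the induction hypothesis, and so $\Gamma_n\rhd H$.

If $H=\exists xG$, then $\calT\models G[y/x]^\circ$ for infinitely many variables $y$. Choose one outside $\FV(\Gamma_n,H)$. If $y$ is not an eigenvariable from $n$ on, then $\Gamma_n\rhd\forall xG$ as before, and so $\Gamma_n\rhd H$. Otherwise $y$ is the eigenvariable of exactly one step $\Gamma_m\step\Gamma_{m+1}$, and $m\geq n$. The induction hypothesis gives $\Gamma_{m+1}\rhd G[y/x]$, and Lemma~\ref{lem.back} gives $\Gamma_m\rhd H$.

Now let $F=\exists xG$ and choose $y\notin X$ with $\calT\models G[y/x]^\circ$. Take $n$ so large that $y$ is not an eigenvariable from $n$ on and $\FV(G[y/x])\subseteq\FV(\Gamma_n)$. Then $\Gamma'=\Gamma_n$ satisfies (b).
\end{proof}

The variables outside $X$ that are used in these unfoldings, including $y$ in (b), will be called \emph{new}. They can be renamed by any permutation fixing $X$ pointwise. We therefore always assume that they are not free in any other formula under consideration.

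\begin{remark}
In languages without function symbols, $A\rhd C$ is decidable. Indeed, the converses of (a) and (b) follow from Lemma~\ref{lem.back}, even without the condition on $\FV(G[y/x])$. Together with Observation~\ref{obs.supp} this reduces $A\rhd C$, by recursion on $C$, to the existence of suitable unfoldings. Only the steps on a path from $A$ to one of the required literals are needed. These are at most $|A|\cdot|C|$ steps, which leaves finitely many possibilities up to renaming.
\end{remark}

\section{The range of the algorithm}\label{sec.range}

In this section $\calI$ is either $\calM$ or $\calM'$. Let $\calR(\Gamma\mid\Delta)$ be the set of all $\calI(\pi)$ for cut-free proofs $\pi$ of $\Gamma\mid\Delta$, and let $\calR=\calR(A\mid\neg B)$. This is a non-empty set of sentences.

\begin{definition}
A split sequent $\Gamma\mid\Delta$ is \emph{rooted} if $A\in\Gamma$, $\neg B\in\Delta$, and $\Gamma$ and $\Delta$ consist of instances of subformulas of $A$ and of $\neg B$, respectively.
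\end{definition}

Unfolding a side of a rooted sequent gives a rooted sequent. By weakening, $\calR\subseteq\calR(\Gamma\mid\Delta)$ for every rooted sequent. This allows us to carry out steps inside a proof.

\begin{lemma}\label{lem.descend}
Let $\Gamma\mid\Delta$ be rooted, let $D\in\calR$, let $\Delta\step\Delta'$ be a step with no eigenvariable in $\FV(\Gamma)$, and let $J\in\calR(\Gamma\mid\Delta')$. Then $\calR(\Gamma\mid\Delta)$ contains
\begin{itemize}
\item $J$, for an idle step or a $\land$-step;
\item $J\land D$ or $D\land J$, for a $\lor$-step;
\item $\forall\bar z\,J$ with $\bar z=\FV(J)\setminus\FV(\Gamma,\Delta)$, for a quantifier step and $\calI=\calM$;
\item $\exists\bar z\,J$ with $\bar z=\FV(J)\setminus\FV(\Delta)$, for a quantifier step and $\calI=\calM'$.
\end{itemize}
The dual statement holds for steps on the left side.
\end{lemma}
\begin{proof}
Apply the rule corresponding to the step. For a $\lor$-step the other premise is rooted, so it has a proof with interpolant $D$.
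\end{proof}

We call the repeated application of this lemma, from the end of an unfolding to its start, \emph{descending} along the unfolding with \emph{default} $D$. A variable that gets bound while descending is never free in the set at which the unfolding starts.

\begin{lemma}\label{lem.closed}
Let $\Gamma\mid\Delta$ be rooted. If $B$ contains $\land$, then $\calR(\Gamma\mid\Delta)$ is closed under $\land$. If $A$ contains $\lor$, then it is closed under $\lor$.
\end{lemma}
\begin{proof}
We prove the first statement; the second is dual. Follow the path from $\neg B$ to an outermost disjunction, instantiating quantifiers by fresh variables. This is an unfolding $\Delta'$ of $\Delta$ without $\lor$-steps which contains some $F_1\lor F_2$. Given $J_1,J_2\in\calR(\Gamma\mid\Delta)$, weakening gives $J_i\in\calR(\Gamma\mid\Delta',F_i)$, so $J_1\land J_2\in\calR(\Gamma\mid\Delta')$. By the conditions on free variables in Observation~\ref{obs.sound}, descending to $\Delta$ does not change this formula.
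\end{proof}

The next lemma is the first round of the construction. It approximates a given sentence from below and from above.

\begin{lemma}\label{lem.approx}
Let $C$ be a sentence.
\begin{enumerate}
\item If $A\models C$, $\neg B\rhd\neg C$, and $C$ contains $\land$ only if $B$ does, then $D\models C$ for some $D\in\calR$.
\item If $C\models B$, $A\rhd C$, and $C$ contains $\lor$ only if $A$ does, then $C\models D$ for some $D\in\calR$.
\end{enumerate}
\end{lemma}
\begin{proof}
The second statement is the first one for $\neg B\impl\neg A$ and $\neg C$, with the sides exchanged. For the first, we imitate a proof of $A\mid\neg C$, letting $\neg B$ play the role of $\neg C$.

\smallskip\noindent\emph{Claim.} Let $\rho$ be a proof of $\Gamma\mid\Theta$, where $\Theta$ consists of instances of subformulas of $\neg C$. Let $\Gamma,A\mid\Delta$ be rooted, let $\FV(\Theta)\subseteq\FV(\Delta)$, and let $\Delta\rhd F$ for all $F\in\Theta$. Then there is $J\in\calR(\Gamma,A\mid\Delta)$ with $\Theta\models\neg J$.

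\smallskip
The lemma is the case $\Gamma=\{A\}$, $\Theta=\{\neg C\}$, $\Delta=\{\neg B\}$. We prove the claim by induction on the height of $\rho$, using an arbitrary default. Call $J$ \emph{good} if $\Theta\models\neg J$. A disjunction of good formulas is good. If $J$ is good, then so is every formula that entails $J$, and so is $\exists\bar z\,J$ if $\bar z$ is not free in $\Delta$. In particular, descending along an unfolding of $\Delta$ preserves goodness.

\textbf{Axioms.} For $\ell,\neg\ell\mid\emptyset$ and $\bot\mid\emptyset$, weakening gives $J=\bot$. For $\emptyset\mid\ell,\neg\ell$ and $\emptyset\mid\bot$ the set $\Theta$ is unsatisfiable, so any $J\in\calR$ is good. For $\ell\mid\neg\ell$, Lemma~\ref{lem.wit}(a) gives an unfolding $\Delta'$ of $\Delta$ with $\neg\ell\in\Delta'$. Then $\ell\in\calR(\Gamma,A\mid\Delta')$ is good, and we descend.

\textbf{Inferences on the left.} Rename the eigenvariable, if any, so that it is not free in $\Delta$. Apply the induction hypothesis to the premises, with the same $\Delta$, and repeat the inference. The result is a good formula $J$, a disjunction of two good formulas, $\forall\bar z\,J$, or $\exists\bar z\,J$ with $\bar z$ not free in $\Delta$. All of these are good.

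\textbf{$(w)$, $(\land)$ and $(\lor)$ on the right.} The induction hypothesis applies to the premises with the same $\Delta$. For $(w)$ and $(\land)$ it gives a good formula directly. For $(\lor)$ with main formula $F_1\lor F_2$ it gives $J_1,J_2$ with $\Theta,F_i\models\neg J_i$, so $J_1\land J_2$ is good. In this case $C$, and hence $B$, contains $\land$, so Lemma~\ref{lem.closed} applies.

\textbf{$(\forall)$ on the right.} Let $\forall xG$ be inferred from $G[t/x]$. Since $\Delta\rhd G[t/x]$, Lemma~\ref{lem.wit}(c) gives an unfolding $\Delta'$ of $\Delta$ with $\FV(G[t/x])\subseteq\FV(\Delta')$. Apply the induction hypothesis with $\Delta'$. The resulting formula is good because $\Theta\models G[t/x]$, and we descend.

\textbf{$(\exists)$ on the right.} Let $\exists xG$ be the main formula. Take $\Delta'$ and $y$ from Lemma~\ref{lem.wit}(b) for $\Delta\rhd\exists xG$. As $y$ is new, we may assume that it is the eigenvariable of the inference. The induction hypothesis gives $J'\in\calR(\Gamma,A\mid\Delta')$ with $\Theta,G[y/x]\models\neg J'$. Descending gives $J\in\calR(\Gamma,A\mid\Delta)$ with $J\models J'$. Indeed, $\calM$ adds only conjuncts and universal quantifiers. $\calM'$ adds only conjuncts, because the variables of $\Delta'$ outside $\Delta$ are new and so $\FV(J')\subseteq\FV(\Gamma)\cap\FV(\Delta')\subseteq\FV(\Delta)$. Hence $\Theta,G[y/x]\models\neg J$. Since $\exists xG\in\Theta$ and $y$ is free neither in $\Theta$ nor in $J$, we get $\Theta\models\neg J$.
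\end{proof}

\begin{remark}
The clauses of a pruned interpolant $C$ in the sense of~\cite[Section~5]{HJ} are prime implicates of $A$, so $C$ satisfies the hypotheses of the second statement. Lemma~\ref{lem.approx} thus carries the completeness of~\cite{HJ} for pruned interpolants over to first-order logic, with entailment in place of subsumption.
\end{remark}

\begin{theorem}\label{thm.main}
Let $A\impl B$ be a valid implication between first-order sentences. For every sentence $C$ the following are equivalent.
\begin{enumerate}
\item $C\equiv\calM(\pi)$ for some cut-free proof $\pi$ of $A\impl B$.
\item $C$ is equivalent to an admissible interpolant of $A\impl B$.
\end{enumerate}
The second statement also implies the first with $\calM'$ in place of $\calM$.
\end{theorem}
\begin{proof}
One direction is Proposition~\ref{prop.nec}. For the other, let $C$ be an admissible interpolant. We show that $C$ is equivalent to a member of $\calR$.

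\textbf{Constants.} Simplify $C$ by the laws $F\land\top\equiv F$, $F\land\bot\equiv\bot$, $\forall x\top\equiv\top$, $\forall x\bot\equiv\bot$, their commuted forms and their duals. Each simplification replaces a subformula by one of its immediate subformulas, and therefore replaces $C^\circ$ and $(\neg C)^\circ$ by consequences. So admissibility is preserved. If the result is $\bot$, then $A\mid\emptyset$ has a proof. Its interpolant is unsatisfiable by Observation~\ref{obs.sound} and belongs to $\calR$ by weakening. The case of $\top$ is dual. We may thus assume that neither $\top$ nor $\bot$ occurs in $C$.

\textbf{The defaults.} If $A$ contains $\lor$, choose $D^-\in\calR$ with $D^-\models C$ by Lemma~\ref{lem.approx}; otherwise let $D^-=\bot$. If $B$ contains $\land$, choose $D^+\in\calR$ with $C\models D^+$; otherwise let $D^+=\top$. From now on we descend with default $D^-$ on the left and $D^+$ on the right. This is legitimate, since a default is needed only for $\lor$-steps, and these occur on the left only if $A$ contains $\lor$ and on the right only if $B$ contains $\land$.

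Write $F\approx G$ if $F$ and $G$ are equivalent in all models of $D^+\land\neg D^-$. As $D^-$ and $D^+$ are sentences, $\approx$ is a congruence for the connectives and quantifiers. Moreover $J\lor D^-\approx J$ and $J\land D^+\approx J$. So, up to $\approx$, descending only adds quantifiers.

\smallskip\noindent\emph{Claim.} Let $\Gamma\mid\Delta$ be rooted and let $F$ be an instance of a subformula of $C$ with $\Gamma\rhd F$, $\Delta\rhd\neg F$, and $\FV(F)\subseteq\FV(\Gamma)\cap\FV(\Delta)$. Then $J\approx F$ for some $J\in\calR(\Gamma\mid\Delta)$.

\smallskip
We use induction on the number of logical symbols of $F$. Note that descending to $\Gamma$ or to $\Delta$ never binds a free variable of $F$.

If $F$ is a literal, Lemma~\ref{lem.wit}(a) gives unfoldings $\Gamma'\ni F$ and $\Delta'\ni\neg F$, with disjoint sets of new variables. Then $F\in\calR(\Gamma'\mid\Delta')$. Descending on the right and then on the left gives $J\approx F$.

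If $F$ is a conjunction or a disjunction, apply the induction hypothesis to both immediate subformulas. By the second condition of admissibility, Lemma~\ref{lem.closed} lets us combine the results.

Let $F=\exists xG$. Take $\Gamma'$ and $y$ from Lemma~\ref{lem.wit}(b) for $\Gamma\rhd F$, and put $G'=G[y/x]$. From $\Delta\rhd\forall x\neg G$ we get $\Delta\rhd\neg G'$. By Lemma~\ref{lem.wit}(c), $\Delta$ has an unfolding $\Delta'$ with $\FV(G')\subseteq\FV(\Delta')$ whose new variables, in particular its eigenvariables, are not free in $\Gamma'$. The induction hypothesis gives $J'\in\calR(\Gamma'\mid\Delta')$ with $J'\approx G'$. Descend on the right and then on the left to obtain $J\in\calR(\Gamma\mid\Delta)$.

The only free variable of $G'$ that can get bound on the way is $y$. If $y$ is free in $J'$, it does get bound, since it is not free in $\Gamma\mid\Delta$. The quantifier is existential for both algorithms. $\calM$ does not bind $y$ on the right, because $y$ is free in $\Gamma'$ whenever it is free in $G'$, and its quantifiers on the left are existential. $\calM'$ binds $y$ on the right, because $y\notin\FV(\Delta)$, and its quantifiers there are existential. Hence $J\approx\exists y\,G'=F$. The same conclusion holds if $y$ is not free in $J'$ or not free in $G'$, since then $G'\approx\exists y\,G'$. The case $F=\forall xG$ is dual. This proves the claim.

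\textbf{Absorption.} Apply the claim to $A\mid\neg B$ and $C$ to obtain $J\in\calR$ with $J\approx C$. By Lemma~\ref{lem.closed} and the choice of $D^-$ and $D^+$, the sentence
\[
K\;=\;D^-\lor(D^+\land J)
\]
is equivalent to a member of $\calR$. Recall that $D^-\models C\models D^+$. In a structure where $D^-$ is true, $K$ and $C$ are both true. Where $D^+$ is false, both are false. In every other structure $K$ has the truth value of $J$, which is that of $C$. So $K\equiv C$.
\end{proof}

\section{A converse of Lyndon's theorem}\label{sec.cons}

By Example~\ref{ex.support}, Theorem~\ref{thm.main} takes the following form in propositional logic.

\begin{corollary}\label{cor.prop}
Let $A\impl B$ be a propositional tautology. Up to equivalence, the interpolants of its cut-free proofs are exactly those Lyndon interpolants which contain $\lor$ only if $A$ does and $\land$ only if $B$ does. In particular, if $A$ contains $\lor$ and $B$ contains $\land$, they are exactly the Lyndon interpolants.
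\end{corollary}

\begin{example}
For $p\land q\impl p\lor q$ neither connective is available, so the range consists of $p$ and $q$, as found in~\cite{HJ}. For $(p\land q)\lor\bot\impl(p\lor q)\land\top$ all four interpolants $p\land q$, $p$, $q$, $p\lor q$ are obtained. In the example $(p\land q)\lor(\neg r\land s)\impl t\lor p\lor q\lor\neg r$ of~\cite{GJK} only $\lor$ is available, so the range consists of $p\lor\neg r$, $q\lor\neg r$ and $p\lor q\lor\neg r$.
\end{example}

\begin{remark}
In propositional logic the construction is efficient. Every unfolding can be taken to follow a single path in $A$ or $\neg B$, and each of its steps adds at most one copy of a default proof. No proof obtained from an induction hypothesis is duplicated. So the size of the proof yielding an admissible $C$ is polynomial in the sizes of any given cut-free proofs of $A\impl B$, $A\impl C$ and $C\impl B$. Unlike the construction with atomic cuts in~\cite{HJ}, it does not convert $C$ to conjunctive normal form.
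\end{remark}

The converse of Lyndon's theorem also holds in first-order logic, if the arguments of the predicates are unconstrained. Call a sentence \emph{generic} if, whenever a predicate symbol occurs in it with some sign, it has an occurrence with that sign whose arguments are pairwise distinct universally quantified variables.

\begin{corollary}\label{cor.generic}
If $A$ and $\neg B$ are generic and both contain $\lor$, then the ranges of $\calM$ and of $\calM'$ consist, up to equivalence, of exactly the Lyndon interpolants of $A\impl B$.
\end{corollary}
\begin{proof}
Dropping conjuncts and vacuous quantifiers shows that $A^\circ\models\forall\bar x\,Q(\bar x)$ for every predicate symbol $Q$ of $A^\circ$. Hence $A^\circ$ entails every shadow built from these symbols. The same holds for $\neg B$, so every Lyndon interpolant is admissible. Now use Theorem~\ref{thm.main} and Observation~\ref{obs.sound}.
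\end{proof}

All remaining incompleteness can be removed by rewriting the input, independently of the desired interpolant.

\begin{corollary}
Let $T$ be the conjunction of $\top\lor\bot$ and the sentences $\forall\bar x\,(P(\bar x)\lor\neg P(\bar x))$ for the predicate symbols $P$ common to $A$ and $B$. For both $\calM$ and $\calM'$, every interpolant of $A\impl B$ is equivalent to the interpolant of a cut-free proof of $A\land T\impl B\lor\neg T$.
\end{corollary}
\begin{proof}
$T$ is valid, contains $\lor$, and supports every sentence in the common predicate symbols.
\end{proof}

\begin{question}
What is the exact range of $\calM'$ outside the cases covered by Corollaries~\ref{cor.prop} and~\ref{cor.generic}?
\end{question}

\section{Intuitionistic and modal logics}\label{sec.nonclass}

In $\LJ$ and in modal calculi a proof cannot keep $A$ and $B$ in all its sequents, so defaults are not available everywhere. The absorption argument survives if a few cuts are allowed. All formulas in this section are propositional, equivalence refers to the logic at hand, and $V$ is the set of atoms common to $A$ and $B$.

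\subsection{Intuitionistic logic}

Formulas are built from atoms and $\bot$ by $\land,\lor,\impl$, and $\top$ is $\bot\impl\bot$. A split sequent $\Gamma;\Delta\seq E$ has the left part $\Gamma$ and the right part $\Delta,E$, where $\Gamma,\Delta$ are finite sets. Its interpolant $I$ satisfies $\Gamma\vdash I$ and $I,\Delta\vdash E$. We recall Maehara's algorithm for $\LJ$~\cite{TS}. The axioms are
\[
\Gamma,p;\Delta\iseq{p}p\qquad \Gamma;\Delta,p\iseq{\top}p\qquad \Gamma,\bot;\Delta\iseq{\bot}E\qquad \Gamma;\Delta,\bot\iseq{\top}E .
\]
Rules with one premise, including weakening, keep the interpolant. A rule with two premises acting on the right part, including a cut whose cut formula is placed there, gives $I\land J$. On the left part $(L\lor)$ gives $I\lor J$, while $(L{\impl})$ and cut are
\[
\frac{\Delta;\Gamma\iseq{I}F\qquad\Gamma,G;\Delta\iseq{J}E}{\Gamma,F\impl G;\Delta\iseq{I\impl J}E}
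\qquad\qquad
\frac{\Delta;\Gamma\iseq{I}F\qquad\Gamma,F;\Delta\iseq{J}E}{\Gamma;\Delta\iseq{I\impl J}E}\,.
\]

\begin{proposition}
Maehara's algorithm for $\LJ$ is incomplete with atomic cuts, and even with cuts on arbitrary subformulas of $A$ and $B$.
\end{proposition}
\begin{proof}
Let $A=p\land q$ and $B=((p\impl r)\land(q\impl r))\impl r$. Then $p\lor q$ is an interpolant. With the stated cuts $\lor$ occurs neither in a proof nor in its interpolant. Consider the Kripke model whose root forces no atom and has two successors, one forcing only $p$ and the other only $q$. By induction, a $\lor$-free formula true at both successors is true at the root. This fails for $p\lor q$.
\end{proof}

A single further cut formula repairs this.

\begin{theorem}\label{thm.LJ}
Maehara's algorithm for $\LJ$ is complete with cuts on the atoms in $V$, on $\bot$, and on $\top\lor\bot$.
\end{theorem}
\begin{proof}
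From now on $\Gamma;\Delta\iseq{I}E$ means that the sequent has a proof with these cuts whose interpolant is equivalent to $I$. We have:
\begin{enumerate}
\item[(a)] If $\Gamma;\Delta\iseq{I}E$ and $\Gamma;\Delta,\bot\iseq{J}E$, then $\Gamma;\Delta\iseq{I\land J}E$.
\item[(b)] If $\Gamma;\Delta\iseq{I}E$ and $\Gamma,\bot;\Delta\iseq{J}E$, then $\Gamma;\Delta\iseq{I\lor J}E$.
\item[(c)] If $\Delta;\Gamma\iseq{I}\bot$ and $\Gamma,\bot;\Delta\iseq{J}E$, then $\Gamma;\Delta\iseq{I\impl J}E$.
\item[(d)] Let $p\in V$. If $\Gamma$ contains $p$ or $\bot$, and if $E=p$ or $\bot\in\Delta$, then $\Gamma;\Delta\iseq{p}E$.
\end{enumerate}
For (a) and (b), weaken the first sequent by $\top$, apply $(L\lor)$, and cut $\top\lor\bot$, all in the same part. The first premise of this cut has a proof with interpolant $\top$. Item (c) is a cut on $\bot$. For (d), start from $\Gamma,p;\Delta\iseq{p}p$. If $\bot\in\Delta$, a cut on $p$ in the right part changes the succedent to $E$. If $\bot\in\Gamma$, a cut in the left part removes the added $p$. In both cuts the other premise is an axiom with interpolant $\top$.

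Next we show that either part of a proof can be replaced by $\bot$. Let $\pi$ be a cut-free proof of $\Gamma;\Delta\seq E$ whose interpolant $I$ has all its atoms in $V$. Then
\[
(1)\quad\Gamma;\bot\iseq{I}E'\ \text{ for every }E',\qquad\qquad(2)\quad\bot;\Delta\iseq{I}E .
\]
We use simultaneous induction on $\pi$. Axioms with interpolant $p$ are covered by (d), and the other axioms remain axioms.

For (1), an inference on the right part is omitted if it has one premise and is replaced by (a) if it has two. An inference on the left part is repeated. For $(L{\impl})$, the first premise is treated by (2).

For (2), an inference on the right part is repeated. On the left part, an inference with one premise is omitted and $(L\lor)$ is replaced by (b). For $(L{\impl})$, the first premise is turned into $\Delta;\bot\seq\bot$ by (1), and (c) applies.

Furthermore, by induction on a formula $C$ over $V$, using (a)--(d) and the axiom for $\bot$,
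\[
(3)\quad\bot;\bot\iseq{C}E\ \text{ for every }E .
\]

Now let $C$ be an interpolant of $A\impl B$. Let $I$, $J^-$ and $J^+$ be the interpolants of cut-free proofs of $A;\emptyset\seq B$, of $A;\emptyset\seq C$ and of $C;\emptyset\seq B$. The atoms of $J^-$ and $J^+$ lie in $V$, and $J^-\vdash C\vdash J^+$. By (1) and (a) we have $A;\emptyset\iseq{I\land J^-}B$. By (2), (3), (a) and weakening we have $A,\bot;\emptyset\iseq{J^+\land C}B$. So (b) yields a proof of $A;\emptyset\seq B$ whose interpolant is equivalent to $(I\land J^-)\lor(J^+\land C)$, and hence to $C$.
\end{proof}

\subsection{Modal logics}

Completeness for modal logics is proved in~\cite[Section~7]{HJ} with cuts on all boxed formulas. We show that one boxed formula suffices. We return to the one-sided notation, with $\Diamond$ dual to $\Box$. Without the split, the modal rules are
\[
\frac{\Gamma,F}{\Box\Gamma,\Diamond F}\,(K)\quad\
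\frac{\Gamma}{\Box\Gamma}\,(D)\quad\
\frac{\Gamma,\Box\Gamma,F}{\Box\Gamma,\Diamond F}\,(4)\quad\
\frac{\Gamma,\Box\Gamma,F,\Box\neg F}{\Box\Gamma,\Diamond F}\,(GL)\quad\
\frac{\Gamma,F}{\Gamma,\Box F}\,(T).
\]
Adding $(K)$, $(K)+(D)$, $(K)+(T)$, $(4)$, $(4)+(T)$ or $(GL)$ to the propositional rules gives cut-free complete calculi for $\mathsf{K}$, $\mathsf{D}$, $\mathsf{T}$, $\mathsf{K4}$, $\mathsf{S4}$ and $\mathsf{GL}$, see~\cite{GJK}. The rule $(T)$ keeps the interpolant. The other four rules turn $I$ into $\Diamond I$ if $\Diamond F$ is on the left side and into $\Box I$ otherwise. A cut on $F$ has premises with $F$ and with $\neg F$ on the same side, and combines their interpolants like $(\lor)$.

\begin{theorem}
For each of these six calculi, Maehara's algorithm is complete with cuts on the atoms in $V$, on $\bot$, and on $\Box\bot$.
\end{theorem}
\begin{proof}
We follow the proof of Theorem~\ref{thm.LJ}. Cuts on $\bot$ give the analogues of (a) and (b). From a side that contains $\bot$ we can \emph{remove} a literal over $V$, $\Box\bot$ or $\Diamond\top$ by a cut against the weakened axiom for $\bot$. This does not change the interpolant up to equivalence.

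Let a cut-free proof of $\Gamma\mid\Delta$ have an interpolant $I$ over $V$. We show by induction that $\Gamma\mid\bot$ has a proof with interpolant equivalent to $I$. For the axiom $\ell\mid\neg\ell$, weaken by $\bot$ and remove $\neg\ell$. The other axioms are immediate. Propositional inferences and $(T)$ are repeated on the left; on the right they are omitted or, if binary, replaced by (a). For the other modal rules, the induction hypothesis gives the premise with its right side replaced by $\bot$. Weaken it to the premise of the same rule whose conclusion has the right side $\Box\bot,\Diamond\top$ if $\Diamond F$ was on the right, and $\Box\bot$ otherwise. Apply the rule, weaken by $\bot$, and remove the modal formulas from the right side. The same argument works for $\bot\mid\Delta$.

Using these constructions on both sides at once, an induction on $C$ shows that every formula $C$ over $V$ is equivalent to the interpolant of a proof of $\bot\mid\bot$. We have obtained the analogues of (1), (2) and (3), and the last paragraph of the proof of Theorem~\ref{thm.LJ} applies.
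\end{proof}

\section{A remark on resolution}\label{sec.res}

The question of~\cite{HJ} about resolution with weakening has a short answer. Let $\mathcal A$ and $\mathcal B$ be clause sets whose union is unsatisfiable. The standard algorithm~\cite{Krajicek,Pudlak} labels the clauses of $\mathcal A$ by $\bot$ and those of $\mathcal B$ by $\top$. Weakening keeps the label. Suppose the premises containing $p$ and $\neg p$ have the labels $I$ and $J$. Their resolvent is labelled $I\lor J$ if $p$ occurs only in $\mathcal A$, $I\land J$ if $p$ occurs only in $\mathcal B$, and $(p\lor I)\land(\neg p\lor J)$ if $p$ is common.

\begin{proposition}
This algorithm is complete for resolution with weakening.
\end{proposition}
\begin{proof}
Let $C$ be a formula in the common atoms with $\mathcal A\models C$ and $\mathcal B\models\neg C$. For an assignment $\alpha$ to these atoms let $K_\alpha$ be the clause falsified exactly by $\alpha$. If $C$ is false under $\alpha$, then $\mathcal A\models K_\alpha$. So $K_\alpha$ can be derived from $\mathcal A$ by resolution and weakening, and its label is equivalent to $\bot$. Otherwise $K_\alpha$ can be derived from $\mathcal B$, with a label equivalent to $\top$. Resolve the $K_\alpha$ along a complete decision tree. Under each $\alpha$ the label of the empty clause has the value of the label of $K_\alpha$, which is the value of $C$.
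\end{proof}

\section{Conclusion}

We have determined which interpolants Maehara's algorithm extracts from cut-free proofs in classical propositional and first-order logic: up to equivalence they are the admissible ones. In particular the range depends only on the meaning of $A$ and $B$, on the shadows of $A$ and $\neg B$, and on whether these two sentences contain a disjunction. Proposition~\ref{prop.nec} is therefore an optimal strengthening of Lyndon's theorem for this algorithm. Any property that is invariant under equivalence and holds of all its outputs holds of all admissible interpolants.

The proofs we construct are highly redundant, and they rely on contraction. We make no claim about calculi without contraction, or about the proofs found by a particular search strategy. We have also not treated equality, or algorithms that eliminate function symbols not common to $A$ and $B$. Finally, for intuitionistic and modal logics we have shown which cuts suffice for completeness, but the exact cut-free range remains to be described. For $\LJ$ we do not know whether membership in it is decidable.

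\end{document}
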